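\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lgth}{length}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\rem}{\medskip\noindent\textit{Remark.} }

\title[The Ribet--Takahashi formula in any rank]{Congruence numbers: the Ribet--Takahashi formula for unitary groups of any rank}
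\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cohomological automorphic representation of a similitude group of signature $(1,n-1)$ which is Steinberg at a place $v$ has two congruence numbers. One is measured in the cohomology of the Shimura variety, the other on the definite inner form obtained by changing the group at $v$ and at infinity. When the residual Galois representation is irreducible and generic, we show that their valuations differ by a Tamagawa exponent, the valuation of the $(n-1)$-th power of the monodromy at $v$. The formula is exact if $\ell\nmid(q_v-1)(q_v^2-1)\cdots(q_v^{n-1}-1)$, and holds up to an explicit error otherwise. This extends to every rank the formula of Ribet and Takahashi for the degrees of Shimura curve parametrizations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a CM field $F=EF^+$, where $E$ is imaginary quadratic and $F^+$ is totally real, and an integer $n\geq 2$. Put $d=n-1$. Let $X/F$ be a Kottwitz--Harris--Taylor (KHT) Shimura variety of dimension $d$, attached to a division algebra $B/F$ of degree $n$ and a similitude group $G/\Q$, cf.~\S\ref{sec-setup}. Our coefficient field is a large enough finite extension $K/\Q_\ell$, with ring of integers $\OO$, uniformizer $\varpi$ and $\val(\varpi)=1$. Let $H$ be the torsion free quotient of $H^d(X_{\overline F},\V)$, where $\V$ is an automorphic $\OO$-local system. We fix a character $\lambda:\T\to\OO$ of the unramified Hecke algebra which occurs in $H$ and whose base change $\Pi$ to $GL_n(\Ad_F)$ is cuspidal. Its Galois representation is written $\rho:\Gal_F\to GL_n(\OO)$.

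Let $v\nmid\ell$ be a place of $F$ above a prime split in $E$, with residue field of order $q=q_v$. We consider two types of bad reduction at $v$:
\begin{itemize}
\item[(S)] $B_v$ is split and the level at $v$ is an Iwahori subgroup;
\item[(D)] $B_v$ has invariant $1/n$, the level at $v$ is maximal, and $B$ is also ramified at a place other than $v$ and $v^c$.
\end{itemize}
In either case the most singular points of the special fiber are described by a definite inner form $I$ of $G$, which differs from $G$ only at $v$ and at infinity. They give a second Hecke module $A$, a sum of copies of a module of integral automorphic forms on $I$. The problem is to compare the congruences satisfied by $\lambda$ in $H$ and in $A$.

\begin{nota}
Let $M$ be a $\T$-module, finite free over $\OO$, such that $M_K=M\otimes K$ is semisimple. The eigenspace $M_K[\lambda]$ contains two lattices: the intersection $M[\lambda]=M\cap M_K[\lambda]$, and the projection $M_\lambda$ of $M$. When they are non zero we put
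\[
C(M)=M_\lambda/M[\lambda],\qquad \eta(M)=\frac{\lgth C(M)}{\dim M_K[\lambda]}.
\]
\end{nota}

The length of the congruence module $C(M)$ is the valuation of the discriminant of the pairing between $M[\lambda]$ and the corresponding eigenlattice of the dual of $M$. So in multiplicity one $\eta$ is the valuation of the Petersson product of integrally normalized eigenforms. Note that $\eta(M^{\oplus k})=\eta(M)$.

\medskip
\noindent\textbf{Main assumptions.}
\begin{itemize}
\item \textit{$\Pi_v$ is an unramified twist of the Steinberg representation.}
\item \textit{The reduction $\overline\rho$ is absolutely irreducible.}
\item \textit{In type (S) only, $\overline\rho$ is generic in the sense of definition \ref{def-generic}.}
\end{itemize}

\begin{nota}
Let $\sigma$ be an element of the inertia group at $v$ which maps to a generator of $\Z_\ell(1)$. The \emph{Tamagawa exponent} $t_v$ is the largest integer $t$ such that $(\rho(\sigma)-1)^{d}\equiv 0 \bmod \varpi^{t}$. We also put
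\[
c_v=(q-1)(q^2-1)\cdots(q^{d}-1).
\]
\end{nota}

\noindent\textbf{Main results.} \textit{Suppose that $\ell\nmid c_v$ or that $t_v=0$.}
\begin{itemize}
\item \textbf{One place} (theorem \ref{thm-main}). \textit{We have $\eta(H)=\eta(A)+t_v$ in type (S), and $\eta(H)=\eta(A)-t_v$ in type (D).}
\item \textbf{Two places} (corollary \ref{coro-RT}). \textit{Let $v,v'$ be two such places of type (S), above distinct primes. Let $H'$ be the cohomology of the KHT variety obtained by ramifying $B$ at $v$ and $v'$. Then}
\[
\eta(H)=\eta(H')+t_v+t_{v'}.
\]
\end{itemize}
\textit{For arbitrary $\ell$ these formulas hold with each $t_v$ replaced by a number between $t_v-4\val(c_v)$ and $t_v$.}

\rem The weight and the level at $\ell$ are arbitrary, and we use neither patching nor multiplicity one. We fall short of an exact formula when $\ell\mid c_v$ and $t_v>0$. The bound on the error in that case is independent of $\Pi$, of the weight and of the level.

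\medskip
These statements compare with earlier work as follows.
\begin{itemize}
\item For $n=2$ and an elliptic curve, $\eta(H)$ corresponds to the valuation of the degree of a Shimura curve parametrization, and $t_v$ to that of the order of the component group. The formula for two places is then the one of Ribet and Takahashi \cite{RT,Ta}, which has no error term when $\overline\rho$ is irreducible. It has been developed by Khare \cite{Kh}, Pollack--Weston \cite{PW}, Kim--Ota \cite{KO}, Pasten \cite{Pa}, B\"ockle--Khare--Manning \cite{BKM} and Moakher \cite{Mo}, always for forms of $GL_2$.
\item For $n\geq 3$ we know of no earlier formula of this kind. The closest result is Boyer's level lowering theorem \cite{Bo}, which is a statement modulo $\ell$. Van Hoften and Sempliner \cite{vHS} prove Jacquet--Langlands transfers modulo $\ell$ between Shimura varieties, and Ricoul \cite{Ric} compares integral periods under base change for $n=3$.
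\end{itemize}

The proof uses a factorization
\[
(\sigma-1)^d:\ H\xrightarrow{\ a\ }A\xrightarrow{\ b\ }H,
\]
where $a$ is an iterated residue and $b$ is its transpose. We compare it with the action of $(\sigma-1)^d$ given by the Galois module structure of $H$. Comparing these two descriptions of the integral monodromy on KHT varieties is also the technique of \cite{Bo}. Two surjectivity statements replace the component groups of Jacobians.
\begin{itemize}
\item In type (S), the cokernel of $a$ is killed by $c_v^2$ after localization (proposition \ref{prop-S}). This is an analogue of Ribet's theorem that component groups are Eisenstein \cite{Ri}. A related torsion freeness statement, for $q$ of order $>n$ modulo $\ell$, is in \cite[\S3]{Bo}; we do not use it. We assemble the varieties of all parahoric levels into one semi-simplicial scheme. Its Milnor fiber at a supersingular point has the cohomology of $\mathbb P^d$, and we construct classes supported at that point whose residue is computed by the mass formula.
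\item In type (D), the cokernel of $a:H[\lambda]\to A[\lambda]$ is killed by $c_v^2$ (proposition \ref{prop-D}). Here we separate the rows of the weight spectral sequence by their Frobenius eigenvalues, as Thorne does in \cite{Th}.
\end{itemize}

The exponent $t_v$ can be positive in any rank. For example, let $\ell\geq n$ and let $\rho$ be a twist of the $d$-th symmetric power of the Tate module of an elliptic curve with reduction of type $I_m$ at $v$. Then $t_v=d\val(m)$.

\section{KHT Shimura varieties and their monodromy}
\label{sec-setup}

We use the setting of \cite{HT} and \cite[\S2]{TY}. The central division algebra $B/F$ satisfies $B^{op}\simeq B\otimes_{F,c}F$, and at each place it is either split or a division algebra. The similitude group $G/\Q$ has signature $(1,d)$ at one real place of $F^+$ and $(0,n)$ at the others, and it is quasi-split at the primes which do not split in $E$. Let $u$ and $p$ be the places of $E$ and $\Q$ below $v$. Then
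\[
G(\Q_p)\simeq \Q_p^\times\times\prod_{w\mid u}(B_w^{op})^\times .
\]
We take a level $U=U^p\times\Z_p^\times\times\prod_{w\mid u}U_w$ whose projection to $G(\Q_x)$ is torsion free for some auxiliary prime $x\neq p$. The variety $X$ of level $U$ is smooth and projective over $F$. The sheaf $\V$ is attached to a $U$-stable $\OO$-lattice $V$ in an irreducible algebraic representation of $G$.

Let $S\ni p,\ell$ be a finite set of primes outside which $U$ is hyperspecial, and let $\T$ be the spherical Hecke $\OO$-algebra outside $S$. We write $\m$ for the kernel of $\lambda \bmod\varpi$. A superscript $\vee$ marks the objects attached to the dual sheaf $\V^\vee$ and to the contragredient eigensystem $\lambda^\vee$. They satisfy the main assumptions too.

\begin{nota}
Let $\OO_v$, $\varpi_v$, $\kappa$ be the ring of integers, a uniformizer and the residue field of $F_v$, and let $\breve\OO_v$ be the completed maximal unramified extension of $\OO_v$. Put $\Delta=\{0,\dots,d\}$, and fix a complete chain of lattices $L_0\subset\dots\subset L_d\subset\varpi_v^{-1}L_0$ in $F_v^n$. For $\emptyset\neq J\subset\Delta$, let $P_J\subset GL_n(F_v)$ be the stabilizer of the $L_j$, $j\in J$. Thus $P_\Delta$ is an Iwahori subgroup.
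\end{nota}

In both types $X$ has a projective strictly semistable model over $\breve\OO_v$, to which $\V$ and the Hecke correspondences outside $S$ extend. Its special fiber is the union of $n$ smooth divisors, each stable under these correspondences. Their intersection is a finite set $\Sigma$, and we define
\[
A=H^0(\Sigma,\V).
\]
\begin{itemize}
\item In type (S) the model is that of \cite[\S3]{TY}, and $\Sigma$ is the supersingular locus, described by \cite[Theorem 6.30]{RZ}. The factor of $I(\Q_p)$ at $v$ is $D^\times$, where $D/F_v$ has invariant $1/n$. We put $U_{I,v}=\OO_D^\times$.
\item In type (D), by \cite[Theorem 6.50]{RZ} (see also \cite{Va}), the formal completion of the model is a finite disjoint union of copies of
\begin{equation}\label{eq-unif}
I(\Q)\backslash\bigl(\widehat\Omega_{\breve\OO_v}\times G(\Ad^\infty)/U\bigr),
\end{equation}
compatibly with the action of $G(\Ad^{\infty,p})$ as $U^p$ varies. Here $\widehat\Omega/\OO_v$ is Drinfeld's formal scheme of relative dimension $d$. The factor of $I(\Q_p)$ at $v$ is $GL_n(F_v)$, and it acts on $(B_v^{op})^\times/U_v\simeq\Z$ through the valuation of the determinant. The strata of $\widehat\Omega$ are indexed by the simplices of the building, and its point strata by the chambers. We put $U_{I,v}=P_\Delta$.
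\end{itemize}
Away from $v$ we identify $I(\Ad^\infty)$ with $G(\Ad^\infty)$, and we put $U_I=U^vU_{I,v}$. In both types $\Sigma$ is a union of copies of $I(\Q)\backslash I(\Ad^\infty)/U_I$. Hence $A$ is a sum of copies of the $\T$-module of $V$-valued automorphic forms on $I$ of level $U_I$. The $\T$-modules $H_K$ and $A_K$ are semisimple, and $H^\vee$, $A^\vee$ are the $\OO$-duals of $H$, $A$. We trivialize Tate twists by means of $\sigma$, except when a Frobenius acts.

\begin{prop}\label{prop-ab}
Let $a:H\to H^0(\Sigma,R^d\Psi\V)=A$ be the restriction to the Milnor fibers at the points of $\Sigma$. There is a $\T$-linear map $b:A\to H$, equal to the transpose of $a^\vee$ up to a unit of $\OO$, such that $b\circ a=(\sigma-1)^d$.
\end{prop}

\begin{proof}
Consider the perverse sheaf $\Psi=R\Psi(\Z/\ell^k)[d]$ and the monodromy filtration of its nilpotent endomorphism $\sigma-1$. By \cite[\S2]{Sa}, the graded pieces $\mathrm{gr}_i$ vanish for $|i|>d$, and $\mathrm{gr}_{\pm d}$ are constant sheaves of rank one on $\Sigma$. So $(\sigma-1)^d$ factors as
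\[
\Psi\twoheadrightarrow \mathrm{gr}_d\xrightarrow{\ \sim\ }\mathrm{gr}_{-d}\hookrightarrow\Psi .
\]
A map from $\Psi$ to the skyscraper $\Z/\ell^k$ at $x\in\Sigma$ is a linear form on the stalk $\mathcal H^0(\Psi)_x$. This stalk is free of rank one, and the numbering of the $n$ divisors trivializes it. Hence the first arrow is the restriction map. As $\Psi$ is self-dual \cite[\S4]{Il}, the rest of the composite is the transpose of the restriction map, up to a unit at each $x$. This unit can be computed \'etale locally, on the model $y_1\cdots y_n=\varpi_v$, so it does not depend on $x$. Now tensor with $\V$, take cohomology and pass to the limit over $k$.
\end{proof}

The proof also shows that $a$ is the edge map to the term $E_1^{-d,2d}$ of the weight spectral sequence.

\begin{prop}\label{prop-galois}
The matrix $\rho(\sigma)$ is unipotent with a single Jordan block, and $H_K[\lambda]$ is a direct sum of copies of $\rho_K$.
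\end{prop}

\begin{proof}
By \cite[\S2]{TY}, the representations $\pi$ of $G(\Ad^\infty)$ which contribute to $H_K[\lambda]$ all have the same base change $(\psi,\Pi)$. Moreover the Galois representation on the multiplicity space of each $\pi$ has as semisimplification a multiple of $R_\ell(\Pi)\otimes R_\ell(\psi)$. This tensor product is the representation we call $\rho_K$. Semistability shows that $\rho(\sigma)$ is unipotent. Since $\Pi_v$ is Steinberg, local-global compatibility \cite[Theorem 1.2]{TY} shows that it has one Jordan block.

The restriction of $\rho_K$ to an open subgroup is semisimple, and that subgroup contains a positive power of $\sigma$. So the restriction is absolutely irreducible. By Fayad and Nekov\'a\v r \cite[Theorem 2.20]{FN}, the multiplicity spaces are semisimple whenever $\rho_K$ has this property.
\end{proof}

\begin{defin}\label{def-generic}
We call $\overline\rho$ \emph{generic} if there is a prime $p'\notin S$, totally split in $F$, such that at every place of $F$ above $p'$ the Frobenius eigenvalues $\alpha_1,\dots,\alpha_n$ of $\overline\rho$ satisfy $\alpha_i/\alpha_j\notin\{1,p'\}$ for $i\neq j$.
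\end{defin}

In type (S), let $X_J$ be the Shimura variety of level $U^vP_J$, so that $X=X_\Delta$.

\begin{prop}\label{prop-vanish}
If $\overline\rho$ is generic, then $H^s(X_{J,\overline F},\V)_\m=0$ for all $J$ and all $s>d$.
\end{prop}

\begin{proof}
By Caraiani and Scholze \cite[Theorem 1.1]{CS}, the cohomology with constant coefficients modulo $\ell$, localized at $\m$ or at $\m^\vee$, is concentrated in degree $d$ whatever the level at $S$. The Hochschild--Serre spectral sequence of a cover trivializing $\V/\varpi$ gives $H^s(X_{J,\overline F},\V^\vee/\varpi)_{\m^\vee}=0$ for $s<d$. Conclude by Poincar\'e duality and Nakayama's lemma.
\end{proof}

This is the only use we make of genericity.

\section{Residues at the supersingular points}

Throughout this section $v$ is of type (S), and we write $c=c_v$.

\begin{prop}\label{prop-S}
If $\overline\rho$ is generic, then $c^2A_\m\subset a(H_\m)$.
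\end{prop}

\noindent\textit{First step: the parahoric models.} Each $X_J$ has a projective model over $\OO_v$, defined by chains of isogenies as in \cite[\S3]{TY} and \cite[Chapter 6]{RZ}. It carries one-dimensional Barsotti--Tate $\OO_v$-modules $\G_j$ of height $n$, for $j\in J$. There are isogenies $\G_i\to\G_j$ of degree $q^{j-i}$ for consecutive elements $i<j$ of $J$, and an isogeny from the last module back to the first. The composite once around the chain is $\varpi_v$.

For $J\subset J'$, forgetting part of the chain gives a finite surjective map $X_{J'}\to X_J$, compatible with $\V$ and with the Hecke correspondences outside $S$. The models $X_{\{j\}}$ are smooth. A one-dimensional formal group over $\overline\kappa$ has at most one subgroup scheme of a given order, so these maps are bijective on supersingular points. We identify all the supersingular loci with $\Sigma$.

\begin{lemma}\label{lem-local}
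Let $x\in\Sigma$. The diagram of completed strict local rings of the $X_J$ at $x$ is the completed base change to $\breve\OO_v$ of a diagram of $\OO_v$-algebras $R_J$, with
\[
R_J\simeq\OO_v[[y_1,\dots,y_n]]/(y_1\cdots y_{|J|}-\varpi_v).
\]
Here $y_1,\dots,y_{|J|}$ are the derivatives of the isogenies of the chain.
\end{lemma}

\begin{proof}
For $J=\Delta$ this description is in \cite[\S3]{TY}; we give the argument for all $J$. Take a formal $\OO_v$-module over $\kappa$ on which $\varpi_v$ acts by $Z\mapsto Z^{q^n}$. Powers of its Frobenius form a chain over $\kappa$, which becomes isomorphic over $\overline\kappa$ to the chain at $x$. By the Serre--Tate theorem we can take for $R_J$ the universal deformation ring of this chain.

For each isogeny of the universal chain, of degree $q^k$ say, take the coefficients of $Z,Z^q,\dots,Z^{q^{k-1}}$. This gives $n$ elements $y_i$ of $R_J$. Among them are the derivatives, whose product is $\varpi_v$. Over a $\kappa$-algebra, a homomorphism of formal $\OO_v$-modules with zero derivative is a series in $Z^q$. So modulo the $y_i$, each isogeny is a power of Frobenius followed by an isomorphism, and $\varpi_v$ acts on each $\G_j$ by a series in $Z^{q^n}$. By \cite[Proposition 4.2]{Dr} the $\G_j$ are then constant, and so is the chain. Thus the $y_i$ generate the maximal ideal of $R_J$.

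Finally $R_J$ has dimension $n$, because $X_J\to X_{\{j\}}$ is finite and surjective with one point above $x$. So the surjection onto $R_J$ from the regular $n$-dimensional ring of the statement is an isomorphism.
\end{proof}

Let $M_{J,x}$ be the Milnor fiber of $X_J$ at $x$, that is, the geometric generic fiber of the strict localization. By lemma \ref{lem-local} and the computation of nearby cycles in the semistable case \cite[\S3]{Il}, the ring $H^*(M_{J,x},\OO)$ is the exterior algebra on the Kummer classes of any $|J|-1$ of the functions $y_1,\dots,y_{|J|}$. Write $H^s_x(X_J)$ for the cohomology with support in $x$ of $R\Psi\OO$ on the geometric special fiber. Duality gives
\begin{equation}\label{eq-dual}
H_x^{2d-i}(X_J)=\mathrm{Hom}\bigl(H^i(M_{J,x},\OO),\OO(-d)\bigr).
\end{equation}

\medskip
\noindent\textit{Second step: three complexes.} Let $X_\bullet$ be the semi-simplicial scheme whose $k$-simplices are $\coprod_{|J|=k+1}X_J$, for $0\leq k\leq d$. Consider the total complexes of the following three diagrams indexed by $J$:
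\[
C_x^!:\ R\Gamma_x(X_{J,\overline\kappa},R\Psi\OO),\qquad
C:\ R\Gamma(X_{J,\overline F_v},\OO),\qquad
C_x^*:\ R\Gamma(M_{J,x},\OO).
\]
Each has a spectral sequence in which $E_1^{k,s}$ is the sum, over $|J|=k+1$, of the cohomology groups of degree $s$. Since the $X_J$ are proper, we have maps
\begin{equation}\label{eq-three}
\bigoplus_{x\in\Sigma}C_x^!\longrightarrow C\longrightarrow\bigoplus_{x\in\Sigma}C_x^* .
\end{equation}
They are $\T$-linear on cohomology and on the spectral sequences. Their composite is the sum of the maps $C_x^!\to C_x^*$ which forget supports.

As $H^s(M_{J,x},\OO)=0$ for $s\geq|J|$, we have
\begin{equation}\label{eq-top}
H^{2d}(C_x^*)=H^d(M_{\Delta,x},\OO)\simeq\OO(-d).
\end{equation}

Nearby cycles and local cohomology do not change when a strict localization is replaced by its completion, by regular base change. So by lemma \ref{lem-local} a geometric Frobenius $\phi$ of $F_v$ acts on $C_x^!\to C_x^*$ and on the two spectral sequences, whether or not $x$ is $\kappa$-rational. It acts by $q^i$ on $H^i(M_{J,x},\OO)$, and by $q^{d-i}$ on $H_x^{2d-i}(X_J)$.

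\medskip
\noindent\textit{Third step: a projective space.} On the generic fibers, the isogenies $\G_i\to\G_j$ for $i<j$ identify the line bundles $\Lie\G_j$, transitively. They thus define a Hecke equivariant line bundle $\LL$ on the generic fiber of $X_\bullet$. Let $h\in H^2(C)$ be its first Chern class.

\begin{lemma}\label{lem-proj}
For every $x\in\Sigma$, the image of $h^d$ generates $H^{2d}(C_x^*)$.
\end{lemma}

\begin{proof}
Put $Q_J=\mathbb G_m^J/\mathbb G_m$ over $\overline F_v$. With the projections, these tori form a semi-simplicial scheme $Q_\bullet$. It carries a line bundle $\OO(1)$, of which the coordinates are nowhere vanishing sections.

Choose a generator $s_j$ of $\Lie\G_j$ on the strict localization of $X_{\{j\}}$ at $x$. The sections $(s_j)_{j\in J}$ of $\LL$ define compatible maps $M_{J,x}\to Q_J$, under which $\OO(1)$ pulls back to $\LL$. Up to units, the ratios of consecutive $s_j$ are $|J|-1$ of the functions $y_1,\dots,y_{|J|}$. So these maps are isomorphisms on cohomology, and $H^*(C_x^*)\simeq H^*(Q_\bullet,\OO)$.

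Now consider the standard affine cover of $\mathbb P^d$. The intersection of the charts indexed by $J$ is an affine space over $Q_J$. Hence $H^*(Q_\bullet,\OO)\simeq H^*(\mathbb P^d,\OO)$ as rings, and $h$ corresponds to the hyperplane class.
\end{proof}

\rem This reflects the Gross--Hopkins period map \cite{GH} from Lubin--Tate space to $\mathbb P^d$, which we do not need.

\medskip
\noindent\textit{Fourth step: classes supported at one point.}

\begin{lemma}\label{lem-key}
For every $x\in\Sigma$, the cokernel of $H^{2d}(C_x^!)\to H^{2d}(C_x^*)$ is killed by $c^2$.
\end{lemma}

\begin{proof}
a) In the spectral sequence of $C_x^!$, let $e_x\in E_1^{0,2d}=\bigoplus_jH_x^{2d}(X_{\{j\}})$ be the element whose components are the cycle classes of $x$. Under (\ref{eq-dual}), the pullback $H_x^{2d}(X_{\{i\}})\to H_x^{2d}(X_{\{i,j\}})$ is multiplication by $[P_{\{i\}}:P_{\{i,j\}}]$, since $x$ has only one preimage. This index is the number of subspaces of dimension $|i-j|$ in $\kappa^n$, so it is symmetric in $i$ and $j$. Hence $d_1e_x=0$.

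For $2\leq k\leq d$, the differential $d_k:E_k^{0,2d}\to E_k^{k,2d-k+1}$ commutes with $\phi$, which acts by $q^d$ on the source and by $q^{d-k+1}$ on the target. So its image is killed by $q^{k-1}-1$. The later differentials are zero. Therefore, with $c'=c/(q^d-1)$, the element $c'e_x$ lifts to a class $z_x\in H^{2d}(C_x^!)$.

As $c'$ divides $c$, it is enough to show that the image of $z_x$ in $H^{2d}(C_x^*)$ is $\pm cc'$ times that of $h^d$, and to apply lemma \ref{lem-proj}. By (\ref{eq-top}) we may check this after tensoring with $K$, which we do from now on.

b) The kernel of $H^{2d}(C_x^!)\to E_1^{0,2d}$ is filtered by the $E_\infty^{k,2d-k}$ for $k\geq1$, on which $\phi$ acts by $q^{d-k}\neq q^d$. So this kernel maps to zero in $H^{2d}(C_x^*)$, and the image of $z_x$ does not depend on the choice of the lift.

Let $\delta:\T\to\OO$ be the eigensystem of the trivial representation, which sends a correspondence to its degree. Both $\sum_xe_x$ and $h^d$ are eigenvectors for $\delta$. Replacing $\sum_xz_x$ by its component in the generalized $\delta$-eigenspace, we may assume that its image $z$ in $H^{2d}(C)$ lies in the generalized eigenspace $H^{2d}(C)_{(\delta)}$.

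c) The restriction map $H^{2d}(C)_{(\delta)}\to H^{2d}(X_{\{0\},\overline F_v},K)$ is injective. Indeed, an automorphic representation of $G$ which is trivial outside $S$ has dimension one, by strong approximation for the derived group. By Matsushima's formula, $SL_n(F_v)$ therefore acts trivially on the $\delta$-part of the cohomology at infinite level at $v$. The group $SL_n(F_v)P_J$ does not depend on $J$. So the pullbacks between the spaces $H^s(X_{J,\overline F_v},K)_{(\delta)}$ are isomorphisms. Each row of the $\delta$-part of the $E_1$-page of $C$ is then the cochain complex of a simplex with constant coefficients, and the claim follows.

d) It remains to compare $z$ and $h^d$ on $X_{\{0\}}$, which has good reduction. There $z$ restricts to $c'[\Sigma]$, where $[\Sigma]$ is the cycle class in the special fiber. Let $Y_i$ be the closed subscheme of the special fiber where the formal part of $\G_0$ has height at least $i$. It is smooth of dimension $n-i$ \cite[\S III.4]{HT}, the scheme $Y_1$ is the whole fiber, and $Y_n=\Sigma$. On $Y_i$, the coefficient of $Z^{q^i}$ in the action of $\varpi_v$ is a section of $(\Lie\G_0)^{1-q^i}$, the Hasse invariant. For $i<n$ its zero scheme is $Y_{i+1}$. This gives the mass formula
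\[
[\Sigma]=\prod_{i=1}^d(1-q^i)\cdot c_1(\Lie\G_0)^d .
\]
By c) we get $z=(-1)^dcc'h^d$ in $H^{2d}(C)$. The image of $z$ in $H^{2d}(C_x^*)$ is that of $z_x$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop-S}]
Form the maps (\ref{eq-three}) with coefficients in $\V$, and call the middle complex $C(\V)$. The sheaf $\V$ is constant on the diagram of strict localizations at $x$, so the local complexes are $C_x^!\otimes\V_x$ and $C_x^*\otimes\V_x$. By (\ref{eq-top}) and lemma \ref{lem-key}, the image of
\[
H^{2d}(C(\V))\longrightarrow\bigoplus_{x\in\Sigma}H^d(M_{\Delta,x},\V)=A
\]
contains $c^2A$. The composite of this map with the edge map
\[
E_1^{d,d}=H^d(X_{\overline F_v},\V)\longrightarrow H^{2d}(C(\V))
\]
induces $a$. By proposition \ref{prop-vanish} the terms $E_{1,\m}^{k,2d-k}$ vanish for $k<d$, so the edge map is surjective after localization at $\m$.
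\end{proof}

\section{The uniformized case}

Now $v$ is of type (D), and again $c=c_v$. The proof below uses only that $\lambda$ has base change $\Pi$, and not that it occurs in $H$.

\begin{prop}\label{prop-D}
We have $c^2A[\lambda]\subset a(H[\lambda])$.
\end{prop}

\begin{proof}
a) The eigensystem $\lambda$ does not occur among the $V$-valued automorphic forms on $I$ of level $U^vP_J$ if $J\neq\Delta$. Indeed, since $B$ is ramified away from $v$ and $v^c$, the group $I$ is attached to a division algebra. An automorphic representation of $I$ then has a base change to $GL_n(\Ad_F)$ which is compatible with the local base change at $v$ and at almost all places, by \cite[Th\'eor\`eme A.5.2]{CL} and \cite[Theorem VI.1.1]{HT}. If its eigensystem is $\lambda$, this base change is $\Pi$ by strong multiplicity one. Its component at $v$ is then a twist of the Steinberg representation, which has no non zero $P_J$-invariants.

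b) Replacing $\widehat\Omega_{\breve\OO_v}$ by $\widehat\Omega$ in (\ref{eq-unif}) descends the model, the sheaf $\V$ and the Hecke correspondences to $\OO_v$. Let $\phi$ be a geometric Frobenius for this descent. It commutes with $\T$. The connected components of the closed strata are products of iterated blow-ups of projective spaces along $\kappa$-rational linear subspaces \cite{It}, and $\V$ is constant on each of them. Hence the terms $E_1^{k,s}$ of the weight spectral sequence \cite[\S2]{Sa} are torsion free, they vanish for odd $s$, and $\phi$ acts on $E_1^{k,2i}$ by $q^i$.

c) Let $f\in A[\lambda]\subset E_1^{-d,2d}$. The term $E_1^{1-d,2d}$ is the $H^2$ of the strata of dimension one. It is therefore a sum of modules of automorphic forms on $I$ of level $U^vP_J$ with $|J|=d$, and a) gives $d_1f=0$. The only other differentials out of $E^{-d,2d}$ which can be non zero are the $d_{2i+1}$ for $1\leq i\leq d-1$. They land in the row $2(d-i)$, so their images are killed by $q^i-1$. It follows that $cf=a(g)$ for some $g\in H$.

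d) The space $H_K$ has a filtration on whose graded pieces $\phi$ acts by $1,q,\dots,q^d$, and $\ker a$ is the step with eigenvalues $1,\dots,q^{d-1}$. Put
\[
g'=\prod_{i=0}^{d-1}(\phi-q^i)\,g\ \in H .
\]
Then $g'$ lies in the $q^d$-eigenspace of $\phi$, which is $\T$-stable and on which $a$ is injective. Since $a(g')=q^{d(d-1)/2}c^2f$, we conclude that $g'\in H[\lambda]$.
\end{proof}

\section{The Ribet--Takahashi formula}

\begin{thm}\label{thm-main}
Make the main assumptions, and put $\epsilon=1$ in type (S) and $\epsilon=-1$ in type (D). Then $r=\dim A_K[\lambda]$ is non zero, $\dim H_K[\lambda]=nr$, and
\[
t_v-4\val(c_v)\ \leq\ \epsilon\bigl(\eta(H)-\eta(A)\bigr)\ \leq\ t_v .
\]
If $\ell\nmid c_v$ or $t_v=0$, then $\eta(H)=\eta(A)+\epsilon t_v$. More precisely, in that case there are integers $e_1,\dots,e_r\geq0$ such that
\[
C(A)\simeq\bigoplus_{i=1}^r\OO/\varpi^{e_i},\qquad
C(H)\simeq\bigoplus_{i=1}^r\bigl(\OO/\varpi^{e_i+\epsilon t_v}\bigr)^{n}.
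\]
\end{thm}

\begin{proof}
Write $t=t_v$ and $c=c_v$, and let $T=\OO^n$ be the module underlying $\rho$.

a) By proposition \ref{prop-galois} we can write $H_K[\lambda]=T\otimes_\OO W$, where $W$ is a non zero $K$-vector space with trivial Galois action. As $\overline\rho$ is absolutely irreducible, $\OO[\Gal_F]\to\End(T)$ is surjective. So every Galois stable lattice in $T\otimes W$ has the form $T\otimes N$, for a lattice $N\subset W$. Write
\[
H[\lambda]=T\otimes N_0,\qquad H_\lambda=T\otimes N_1,\qquad N_0\subset N_1 .
\]
The endomorphism $(\sigma-1)^d$ of $T$ has rank one. By the definition of $t$ it is $\tau\mapsto\varpi^t\theta(\tau)\tau_0$, where $\theta:T\to\OO$ is surjective and $\tau_0\in T\setminus\varpi T$.

b) By proposition \ref{prop-S} or \ref{prop-D}, the map $a:H_K[\lambda]\to A_K[\lambda]$ is surjective. The same holds for $a^\vee$, so $b$ is injective on $A_K[\lambda]$. Since $ba=(\sigma-1)^d$, we can identify $A_K[\lambda]$ with $W$ in such a way that
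\[
a(\tau\otimes w)=\theta(\tau)w,\qquad b(w)=\varpi^t\tau_0\otimes w .
\]
This gives the dimensions. For every lattice $N\subset W$ we then have $a(T\otimes N)=N$ and $b^{-1}(T\otimes N)=\varpi^{-t}N$, the preimage being taken in $W$. As $a$ and $b$ are integral and $\T$-linear,
\begin{equation}\label{eq-sandwich}
N_0\subset A[\lambda]\subset\varpi^{-t}N_0,\qquad N_1\subset A_\lambda\subset\varpi^{-t}N_1 .
\end{equation}
Put $\alpha=\frac1r\lgth(A[\lambda]/N_0)$ and $\beta=\frac1r\lgth(A_\lambda/N_1)$. Both lie in $[0,t]$. Since $\eta(H)=\frac1r\lgth(N_1/N_0)$, we have
\[
\eta(H)-\eta(A)=\alpha-\beta .
\]

c) For $M=H$ or $A$, the dual lattice of $M[\lambda]$ is $(M^\vee)_{\lambda^\vee}$, and that of $M_\lambda$ is $M^\vee[\lambda^\vee]$. Moreover, if $L\subset H_K[\lambda]$ is a lattice with dual lattice $L^*$, then the dual lattice of $b^{-1}(L)$ is $a^\vee(L^*)$.

In type (S), projecting proposition \ref{prop-S} to the $\lambda$-eigenspace gives $c^2A_\lambda\subset a(H_\lambda)$. The same inclusion for $a^\vee$ gives, by duality, $c^2b^{-1}(H[\lambda])\subset A[\lambda]$. In other words
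\begin{equation}\label{eq-S}
c^2A_\lambda\subset N_1,\qquad c^2\varpi^{-t}N_0\subset A[\lambda].
\end{equation}
Thus $\beta\leq2\val(c)$ and $\alpha\geq t-2\val(c)$.

In type (D), proposition \ref{prop-D} for $a$ and for $a^\vee$ gives in the same way
\begin{equation}\label{eq-D}
c^2A[\lambda]\subset N_0,\qquad c^2\varpi^{-t}N_1\subset A_\lambda .
\end{equation}
Thus $\alpha\leq2\val(c)$ and $\beta\geq t-2\val(c)$. The inequalities of the theorem follow in both types.

d) If $t=0$, then (\ref{eq-sandwich}) gives $C(A)=N_1/N_0$. If $c$ is a unit, then (\ref{eq-sandwich}), (\ref{eq-S}) and (\ref{eq-D}) give
\[
C(A)=N_1/\varpi^{-t}N_0\ \text{ in type (S)},\qquad C(A)=\varpi^{-t}N_1/N_0\ \text{ in type (D)}.
\]
As $C(H)=T\otimes(N_1/N_0)$, the last assertion follows by choosing a basis of $N_1$ adapted to $N_0$.
\end{proof}

\rem If $q$ has order $>n$ modulo $\ell$, then $t_v$ is the valuation of the Bloch--Kato Tamagawa factor of the adjoint representation. Indeed $T$ then has a basis $\tau_0,\dots,\tau_d$ of Frobenius eigenvectors with $\log(\sigma)\tau_i=\varpi^{m_i}\tau_{i-1}$ for $1\leq i\leq d$, so that $t_v=\sum m_i$. The Frobenius invariants in the $H^1$ of the inertia group with values in $\End(T)$ come from the matrix entries $(i-1,i)$ in the cokernel of $\mathrm{Ad}(\sigma)-1$. They form the module $\bigoplus_i\OO/\varpi^{m_i}$.

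\section{Comparison of two Shimura varieties}

Let $v$ and $v'$ be two places of type (S) for $X$, at both of which the main assumptions hold. We suppose that they lie above distinct primes $p,p'\in S$, different from the auxiliary prime of \S\ref{sec-setup}. Let $B'/F$ be the central division algebra of degree $n$ with invariants
\[
-\tfrac1n,\quad \tfrac1n,\quad \tfrac1n,\quad -\tfrac1n\qquad\text{at}\qquad v,\quad v^c,\quad v',\quad (v')^c,
\]
and with the invariants of $B$ elsewhere. It is ramified above two more places of $F^+$ than $B$. So it satisfies the parity condition of \cite[\S I.7]{HT}, and there is a similitude group $G'$ attached to $B'$ as in \S\ref{sec-setup}.

Let $I$ be the definite group attached to $(G,v)$ in type (S), and $I'$ the one attached to $(G',v')$ in type (D). They are inner forms of the same quasi-split group. Both are compact modulo the center at infinity, and quasi-split at the primes which do not split in $E$. Their underlying algebras have the same invariants: $1/n$ at $v$, zero at $v'$, and those of $B^{op}$ away from $v$, $v'$ and their conjugates. By the Hasse principle for adjoint groups, $I\simeq I'$.

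Through this isomorphism we transport $V$, $\T$ and the level away from $v,v'$ from $G$ to $G'$. We take the maximal level at $v$ and $v'$. Let $X'$ be the resulting KHT variety, and $H'$ the torsion free quotient of its cohomology in degree $d$.

\begin{coro}\label{coro-RT}
The eigensystem $\lambda$ occurs in $H'$, and
\[
t_v+t_{v'}-4\val(c_vc_{v'})\ \leq\ \eta(H)-\eta(H')\ \leq\ t_v+t_{v'} .
\]
If for each $w\in\{v,v'\}$ either $\ell\nmid c_w$ or $t_w=0$, then
\[
\eta(H)=\eta(H')+t_v+t_{v'} .
\]
\end{coro}

\begin{proof}
Let $A$ and $A'$ be the modules attached to $(X,v)$ and $(X',v')$. Both are sums of copies of the module of $V$-valued forms on $I$ whose level is maximal at $v$, Iwahori at $v'$, and given by $U$ elsewhere. By theorem \ref{thm-main}, $\lambda$ occurs in $A$. So it occurs in $A'$, and $\eta(A)=\eta(A')$. By proposition \ref{prop-D} it occurs in $H'$. Its base change is the same for $X'$ as for $X$, and hence so is its Galois representation. Now add the estimates of theorem \ref{thm-main} for $\eta(H)-\eta(A)$ and for $\eta(A')-\eta(H')$.
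\end{proof}

\rem As $X'$ is again a KHT variety, the construction can be repeated at further Steinberg places of type (S), above distinct primes. The groups obtained are alternately definite and indefinite. Each time the algebra is ramified at a new place $w$ with $\ell\nmid c_w$ or $t_w=0$, the invariant $\eta$ drops by exactly $t_w$.

\begin{thebibliography}{99}

\bibitem{BKM} G.~B\"ockle, C.~Khare, J.~Manning, \emph{Wiles defect of Hecke algebras via local-global arguments}, J. Inst. Math. Jussieu 23 (2024).

\bibitem{Bo} P.~Boyer, \emph{Level lowering: a Mazur principle in higher dimension}, arXiv:1908.07073.

\bibitem{CS} A.~Caraiani, P.~Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).

\bibitem{CL} L.~Clozel, J.-P.~Labesse, \emph{Changement de base pour les repr\'esentations cohomologiques de certains groupes unitaires}, appendix A in Ast\'erisque 257 (1999).

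\bibitem{Dr} V.~G.~Drinfeld, \emph{Elliptic modules}, Mat. Sb. 94 (1974).

\bibitem{FN} K.~Fayad, J.~Nekov\'a\v r, \emph{Semisimplicity of certain Galois representations occurring in \'etale cohomology of unitary Shimura varieties}, Amer. J. Math. 141 (2019).

\bibitem{GH} B.~Gross, M.~Hopkins, \emph{Equivariant vector bundles on the Lubin--Tate moduli space}, Contemp. Math. 158 (1994).

\bibitem{HT} M.~Harris, R.~Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies 151, 2001.

\bibitem{vHS} P.~van Hoften, J.~Sempliner, \emph{A geometric Jacquet--Langlands correspondence for Shimura varieties}, arXiv:2609.08549.

\bibitem{Il} L.~Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994).

\bibitem{It} T.~Ito, \emph{Weight-monodromy conjecture for $p$-adically uniformized varieties}, Invent. Math. 159 (2005).

\bibitem{Kh} C.~Khare, \emph{On isomorphisms between deformation rings and Hecke rings}, Invent. Math. 154 (2003).

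\bibitem{KO} C.-H.~Kim, K.~Ota, \emph{On the quantitative variation of congruence ideals and integral periods of modular forms}, Res. Math. Sci. 10 (2023).

\bibitem{Mo} M.~Moakher, \emph{Quantitative level lowering for weight two Hilbert modular forms}, arXiv:2408.15410.

\bibitem{Pa} H.~Pasten, \emph{Shimura curves and the abc conjecture}, arXiv:1705.09251.

\bibitem{PW} R.~Pollack, T.~Weston, \emph{On anticyclotomic $\mu$-invariants of modular forms}, Compos. Math. 147 (2011).

\bibitem{RZ} M.~Rapoport, Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, 1996.

\bibitem{Ri} K.~Ribet, \emph{On modular representations of $\Gal(\overline\Q/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).

\bibitem{RT} K.~Ribet, S.~Takahashi, \emph{Parametrizations of elliptic curves by Shimura curves and by classical modular curves}, Proc. Nat. Acad. Sci. USA 94 (1997).

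\bibitem{Ric} T.~Ricoul, \emph{Stable base change from unitary groups in three variables and integral relation of automorphic periods}, arXiv:2609.26500.

\bibitem{Sa} T.~Saito, \emph{Weight spectral sequences and independence of $\ell$}, J. Inst. Math. Jussieu 2 (2003).

\bibitem{Ta} S.~Takahashi, \emph{Degrees of parametrizations of elliptic curves by Shimura curves}, J. Number Theory 90 (2001).

\bibitem{TY} R.~Taylor, T.~Yoshida, \emph{Compatibility of local and global Langlands correspondences}, J. Amer. Math. Soc. 20 (2007).

\bibitem{Th} J.~Thorne, \emph{Raising the level for $GL_n$}, Forum Math. Sigma 2 (2014).

\bibitem{Va} Y.~Varshavsky, \emph{$p$-adic uniformization of unitary Shimura varieties}, Publ. Math. IH\'ES 87 (1998).

\end{thebibliography}

\end{document}
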